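\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dom}{dom}
\newcommand{\om}{\omega}
\newcommand{\su}{\subset}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\bDe}{\mathbf{\Delta}}

\begin{document}

\title{A short construction of Haar null sets\\ without $G_\delta$ hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elekes and Vidny\'anszky proved that, for each $1\le\xi<\om_1$, every
non-locally compact abelian Polish group has a Borel Haar null subset with no
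$\bPi^0_\xi$ Haar null hull. They also found in every such group a coanalytic
generalised Haar null set with no Borel Haar null hull. These results answer
questions of Mycielski and Fremlin.

We give a short proof of both. We first move a cofinal family of compact sets
apart, and then diagonalise directly against subsets of the group. This removes
the function with a thick graph on which the original proof rests, as well as
the hyperspace of compact sets and the recursive definition of the translations.
A variant of the argument covers all non-locally compact Polish groups with a
two-sided invariant metric.
\end{abstract}

\section{Introduction}

Except in Section \ref{s:tsi}, the letter $G$ denotes an abelian Polish group,
written additively, and $d$ is a compatible invariant metric on it. Such a
metric exists and is complete \cite[1.1.1, 1.2.2]{BK}.

When $G$ is not locally compact it has no Haar measure, but it still has a
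natural $\sigma$-ideal of null sets. This was found by Christensen \cite{Ch}
and, independently, by Hunt, Sauer and Yorke \cite{HSY}. Two versions of the
definition are in use.

\begin{definition}
A Borel probability measure $\mu$ on $G$ is a \emph{witness} for a universally
measurable set $B\su G$ if $\mu(B+g)=0$ for all $g\in G$. Subsets of Borel sets
that have a witness are called \emph{Haar null}. Subsets of universally
measurable sets that have a witness are called \emph{generalised Haar null}.
\end{definition}

Mycielski \cite{My} asked whether Haar null sets always have $G_\delta$ Haar
null hulls, as they do in locally compact groups. Fremlin \cite[Problem GP]{Fr}
asked whether the two versions of the definition agree. Dougherty \cite{Do} and
Banakh \cite{Ba} showed under additional set-theoretic hypotheses that they do
not. Both questions were then settled in $ZFC$ by Elekes and Vidny\'anszky
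\cite[Theorems 1.3, 1.4, 1.8 and 4.1]{EV}.

\begin{theorem}[Elekes--Vidny\'anszky]\label{t:main}
Suppose that the abelian Polish group $G$ is not locally compact.
\begin{enumerate}
\item For each $1\le\xi<\om_1$, some Borel Haar null subset of $G$ lies in no
$\bPi^0_\xi$ Haar null set. In particular, some Borel Haar null set lies in no
$G_\delta$ Haar null set.
\item Some coanalytic generalised Haar null subset of $G$ lies in no Borel Haar
null set.
\end{enumerate}
\end{theorem}

In the second statement `coanalytic' cannot be replaced by `analytic', by a
theorem of Solecki \cite{So96}. Taking the union over $\xi$ of the sets in the
first statement gives the following consequence, also recorded in \cite{EV}.

\begin{corollary}
In such a group the Haar null ideal has additivity $\om_1$.
\end{corollary}

The aim of this note is a simpler proof of Theorem \ref{t:main}. The original
proof has three stages. It builds a function whose graph in $2^\om\times G$ has
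no simple cover with null sections \cite[Theorem 3.1]{EV}. It then translates
all compact sets apart, in a way that is Borel in the compact set and continuous
in an extra parameter \cite[Proposition 3.5]{EV}. Finally it carries the graph
into $G$ and pulls a putative hull back to the product. Dole\v{z}al and
Vlas\'ak \cite{DV} follow the same plan for Haar meager sets. So does Nagy
\cite{Na}, who obtains examples of low Borel class in $\mathbb{Z}^\om$, where
the translations can be written down coordinatewise (see also
\cite[Section 3]{ENPV}). Banakh, G\l\k{a}b, Jab\l o\'nska and Swaczyna
\cite{BGJS} extend the results to Haar-$\mathcal I$ sets.

Our proof differs in two ways.
\begin{itemize}
\item We fix the translates \emph{before} diagonalising, and use a set that is
universal for subsets of $G$ itself. No hull has to be pulled back to a product,
and the theorem on thick graphs is not needed.
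\item We do not attach to a measure its support. Any large enough compact set
will do, so it suffices to separate one cofinal family of compact sets, indexed
by $\om^\om$. The $n$th term of the translation assigned to $x\in\om^\om$ then
depends on $x(n)$ alone. The hyperspace, the support map, the recursion on
partial sums and the measurability lemmas for all of these disappear.
\end{itemize}

Several ideas are inherited. Separating compact sets by a series of small
translations is Solecki's method \cite{So96,So01}; for a version in which two
branches are compared at their first difference, as they are below, see Elekes
and Po\'or \cite[Section 2.2]{EP}. From \cite{EV} we take the use of a universal
set together with uniformisation, and the enlargement by a fixed Cantor set that
makes the example Haar null. No result of these papers is used in the proof.

Section \ref{s:proofs} contains the whole proof of Theorem \ref{t:main}. It is
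stated in \cite{EV}, without details, that the theorem extends to groups with a
two-sided invariant metric. We prove this extension in Section \ref{s:tsi}.

\section{Notation and basic facts}

We write $B(g,r)$ for the open ball, $d(A,B)$ for the infimum of the distances
between points of $A$ and points of $B$, and $P_x=\{g:(x,g)\in P\}$ for
sections. For $x\in\om^\om$ let $\bar x\in2^\om$ be its sequence of parities,
$\bar x(n)=x(n)\bmod 2$.

The Polish space of Borel probability measures on $G$ is denoted by
$\mathcal P(G)$, and measures are identified with their completions. Every such
measure gives positive mass to a compact set, analytic and coanalytic sets are
universally measurable, and any two uncountable Polish spaces are Borel
isomorphic \cite[17.11, 21.10, 15.6]{Ke}.

From now on $(\Gamma,\Lambda)$ is either $(\bDe^1_1,\bPi^0_\xi)$ for some
$1\le\xi<\om_1$, or $(\bPi^1_1,\bSi^1_1)$. Here $\bDe^1_1$, $\bSi^1_1$ and
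$\bPi^1_1$ are the Borel, analytic and coanalytic sets. In both cases $\Gamma$
contains the Borel sets and the complements of sets in $\Lambda$, and it is
closed under finite intersections and Borel preimages. We need three textbook
facts, all of which are also used in \cite{EV}.

\begin{fact}[Universal sets; {\cite[22.3, 26.1]{Ke}}]\label{f:univ}
There is $U\in\Lambda(2^\om\times G)$ such that every set in $\Lambda(G)$ equals
$U_z$ for some $z\in2^\om$.
\end{fact}

\begin{fact}[Uniformisation]\label{f:unif}
Let $P\in\Gamma(\om^\om\times G)$ and let $x\mapsto\mu_x$ be a Borel map from
$\om^\om$ to $\mathcal P(G)$. There is a partial function $f\colon\om^\om\to G$
with $\graph(f)\in\Gamma$ and $\graph(f)\su P$ that is defined at every $x$ with
$\mu_x(P_x)>0$.
\end{fact}

For $\Gamma=\bDe^1_1$ this is the large section theorem \cite[18.6, 18.7]{Ke},
applied over the set $\{x:\mu_x(P_x)>0\}$, which is Borel by \cite[17.25]{Ke}.
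For $\Gamma=\bPi^1_1$ it is the Novikov--Kond\^o theorem \cite[36.14]{Ke}, which
even makes $f$ defined whenever $P_x\ne\emptyset$.

\begin{fact}[Lusin--Souslin; {\cite[15.2]{Ke}}]\label{f:inj}
If a Borel map between Polish spaces is injective on a Borel set $Z$, then it
maps $Z$ Borel isomorphically onto a Borel set. Hence it sends the subsets of
$Z$ that are in $\Gamma$ to sets in $\Gamma$.
\end{fact}

\section{The proofs}\label{s:proofs}

Assume that $G$ is not locally compact.

\subsection{Moving a cofinal family of compact sets apart}

\begin{proposition}\label{p:apart}
There are compact sets $K_x\su G$ $(x\in\om^\om)$ and a continuous map
$t\colon\om^\om\to G$ such that
\begin{enumerate}
\item\label{i:closed} the set $Z=\{(x,g):g\in K_x\}$ is closed,
\item\label{i:cofinal} for every compact $K\su G$ and every $y\in2^\om$ there is
an $x$ with $K\su K_x$ and $\bar x=y$,
\item\label{i:disjoint} the sets $K_x+t(x)$ are pairwise disjoint.
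\end{enumerate}
\end{proposition}

\begin{proof}
As $d$ is complete and $G$ is not locally compact, no ball is totally bounded.
So we can choose $r_0,r_1,\ldots>0$ such that finitely many balls of radius
$7r_{n+1}$ never cover $B(0,r_n)$. In particular $7r_{n+1}<r_n$, whence
$\sum_{m>n}r_m<2r_{n+1}$.

Let $\{q_0,q_1,\ldots\}$ be dense in $G$ and let $Q_k=\{q_0,\ldots,q_k\}$. For
each $n$ choose $g^n_k\in B(0,r_n)$ by recursion on $k$, at distance at least
$7r_{n+1}$ from the finite set $\bigcup_{j<k}(Q_j+g^n_j-Q_k)$. Then
\begin{equation}\label{e:sep}
d(Q_j+g^n_j,\;Q_k+g^n_k)\ge7r_{n+1}\qquad(j\ne k).
\end{equation}
Define
\[
K_x=\{g\in G: d(g,Q_{x(n)})\le r_{n+1}\text{ for all }n\},
\qquad
t(x)=\sum_{n\in\om}g^n_{x(n)}.
\]
The series converges uniformly, so $t$ is continuous. Clearly $Z$ is closed, and
each $K_x$ is closed and totally bounded, hence compact.

If $K$ is compact and $n$ is fixed, then $K\su Q_k+B(0,r_{n+1})$ for all large
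$k$. Taking as $x(n)$ such a $k$ of parity $y(n)$ gives Property
\ref{i:cofinal}.

Finally, let $n$ be the first place where $x$ and $x'$ differ, and put
$s=\sum_{m<n}g^m_{x(m)}=\sum_{m<n}g^m_{x'(m)}$. Every point of $K_x+t(x)$ is
within $r_{n+1}+\sum_{m>n}r_m<3r_{n+1}$ of $Q_{x(n)}+g^n_{x(n)}+s$, and likewise
for $x'$. By \eqref{e:sep} these two finite sets are at least $7r_{n+1}$ apart,
which proves Property \ref{i:disjoint}.
\end{proof}

\subsection{One point outside each candidate hull}

The next statement gives both parts of Theorem \ref{t:main}, since a Borel Haar
null set has a witness.

\begin{theorem}\label{t:tech}
There is a set $E\in\Gamma(G)$ that has a witness, although no $H\in\Lambda(G)$
containing $E$ has one.
\end{theorem}

\begin{proof}
Since $G$ has no isolated points, it contains a Cantor set $C$ with $0\in C$.
Let $\nu$ be an atomless Borel probability measure concentrated on $C$. Take
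$K_x$, $Z$ and $t$ from Proposition \ref{p:apart} and $U$ from Fact
\ref{f:univ}.

We let the parities of $x$ name a measure and a set. Fix a Borel bijection
$2^\om\to\mathcal P(G)\times2^\om$, denote the image of $\bar x$ by
$(\mu_x,z_x)$, and write $H_x=U_{z_x}$. Consider
\[
P=\{(x,g)\in\om^\om\times G:\ g-C\su K_x\ \text{ and }\ g+t(x)\notin H_x\}.
\]
The first condition is closed, and the second defines a Borel preimage of the
complement of $U$. Hence $P\in\Gamma$. Let $f$ be given by Fact \ref{f:unif},
and set
\[
E=\{f(x)+t(x):x\in\dom(f)\}.
\]

\begin{claim}\label{c:class}
$E\in\Gamma$.
\end{claim}

The continuous map $(x,g)\mapsto g+t(x)$ is injective on $Z$ by Property
\ref{i:disjoint}. As $0\in C$, we have $\graph(f)\su P\su Z$. So Fact
\ref{f:inj} applies.

\begin{claim}\label{c:null}
$\nu$ is a witness for $E$.
\end{claim}

Let $h\in G$. If $f(x)+t(x)\in C+h$, then $h\in f(x)-C+t(x)\su K_x+t(x)$. By
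Property \ref{i:disjoint} this happens for at most one $x$. Thus $E-h$ meets $C$
in at most one point, and $\nu(E-h)=0$.

\begin{claim}\label{c:hull}
If $H\in\Lambda(G)$ has a witness, then $E\not\su H$.
\end{claim}

Let $\mu$ be a witness for $H$ and let $K$ be a compact set with $\mu(K)>0$. By
Property \ref{i:cofinal} there is an $x$ such that
\[
\mu_x=\mu,\qquad H_x=H,\qquad K-C\su K_x.
\]
Then $P_x\supset K\setminus(H-t(x))$, so $\mu_x(P_x)\ge\mu(K)>0$. Therefore
$f(x)$ is defined, and $f(x)+t(x)\in E\setminus H$.

\medskip
The three claims prove the theorem.
\end{proof}

\begin{remark}
For the questions of Mycielski and Fremlin themselves, the measures $\mu_x$ can
be dispensed with. In these cases $f$ can be chosen to be defined whenever
$P_x\ne\emptyset$. For $\Gamma=\bPi^1_1$ this was noted above. For
$\Lambda=\bPi^0_2$ the sections $P_x$ are $\sigma$-compact, so the
Arsenin--Kunugui theorem \cite[18.18]{Ke} gives such an $f$ with Borel graph. Now
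let $E\su H\in\Lambda(G)$, let $K$ be compact, and pick $x$ with $H_x=H$ and
$K-C\su K_x$. Then $P_x$ must be empty, so $K+t(x)\su H$. Thus in these two
cases every superset of $E$ in $\Lambda$ contains a translate of every compact
set.
\end{remark}

\section{Dropping commutativity}\label{s:tsi}

In this section $G$ is a non-locally compact Polish group, written
multiplicatively with identity $e$, and $d$ is a compatible two-sided invariant
metric. Again $d$ is complete. A witness for $B$ must now satisfy $\mu(gBh)=0$
for all $g,h\in G$. Enlarging by $C$ no longer suffices, because it does not
control the conjugates of $C$. Instead we make $E$ a Sidon set, by arranging
that no four distinct points of $E$ satisfy
\begin{equation}\label{e:sidon}
a_1a_2^{-1}a_3a_4^{-1}=e.
\end{equation}

\begin{proposition}\label{p:tsi}
Proposition \ref{p:apart} holds for $G$, with $K_xt(x)$ in place of $K_x+t(x)$.
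Moreover, we can ensure that \eqref{e:sidon} fails whenever
$a_i\in K_{x_i}t(x_i)$ for distinct $x_1,\ldots,x_4$.
\end{proposition}

\begin{proof}
Choose the $r_n$ as before but with $13$ in place of $7$, and keep the
definitions of $Q_k$ and $K_x$. Properties \ref{i:closed} and \ref{i:cofinal}
are unaffected.

Put $t_\emptyset=e$. Given $t_s$ for all $s\in\om^n$, list $\om^{n+1}$ in order
type $\om$. Going through the list, choose $t_s\in B(t_{s|n},r_n)$ so that the
finite set $A_s=Q_{s(n)}t_s$ satisfies
\begin{equation}\label{e:sep2}
d(A_s,\;A_uA_v^{-1}A_w)\ge13r_{n+1}
\end{equation}
for all $u,v,w$ that precede $s$, not necessarily distinct. This is possible, as
only finitely many balls of radius $13r_{n+1}$ are forbidden for $t_s$. The
uniform limit $t(x)=\lim_nt_{x|n}$ is continuous, and every point of $K_xt(x)$
is within $3r_{n+1}$ of $A_{x|(n+1)}$. Since $A_u\su A_uA_u^{-1}A_u$, Property
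\ref{i:disjoint} follows from \eqref{e:sep2}.

Suppose that points $a_i\in K_{x_i}t(x_i)$ satisfy \eqref{e:sidon}, where the
$x_i$ are distinct. Take $n$ so large that the sequences $s_i=x_i|(n+1)$ are
distinct, and let $s_i$ be the last of the four in the list. Solving
\eqref{e:sidon} for $a_i$ gives $a_i=a_ja_k^{-1}a_l$, where $j,k,l$ are the other
three indices in some order. By the invariance of $d$ we get
$d(A_{s_i},A_{s_j}A_{s_k}^{-1}A_{s_l})\le12r_{n+1}$, contrary to \eqref{e:sep2}.
\end{proof}

\begin{theorem}
Theorems \ref{t:tech} and \ref{t:main} hold in every non-locally compact Polish
group with a two-sided invariant metric.
\end{theorem}

\begin{proof}
Using Proposition \ref{p:tsi}, let
$P=\{(x,g):g\in K_x,\ g\,t(x)\notin H_x\}$, take $f$ from Fact \ref{f:unif}, and
put $E=\{f(x)t(x):x\in\dom(f)\}$. The proofs of Claims \ref{c:class} and
\ref{c:hull} apply with $C=\{e\}$. It remains to find a witness for $E$.

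The set $E$ has at most one point in each $K_xt(x)$, so no four distinct points
of $E$ satisfy \eqref{e:sidon}. The same is then true of every set $gEh$. Let
$\nu\in\mathcal P(G)$ be atomless. We show that $\nu*\nu$ is a witness, by the
standard count of rectangles.

Otherwise some $gEh$ contains a Borel set $B$ for which $S=\{(a,b):ab\in B\}$
has $\nu^2$-measure $m>0$. Two applications of the Cauchy--Schwarz inequality
show that the quadruples $(a,a',b,b')$ with $\{a,a'\}\times\{b,b'\}\su S$ form a
set of $\nu^4$-measure at least $m^4$. As $\nu$ is atomless, Fubini's theorem
shows that the products $ab$, $a'b$, $a'b'$, $ab'$ are distinct for almost every
quadruple. So $gEh$ contains four distinct points of this form. But they satisfy
\eqref{e:sidon}, a contradiction.
\end{proof}

\section{Questions}

The argument leaves two earlier questions untouched. The first comes from
\cite{EV}; the invariant metric is essential to our way of separating compact
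sets.

\begin{question}
Is Theorem \ref{t:main} true for every non-locally compact Polish group?
\end{question}

Also, we have made no attempt to bound the Borel class of $E$. Nagy \cite{Na}
showed that in $\mathbb{Z}^\om$, for $\xi\ge2$, the example can be a difference
of two $\bPi^0_\xi$ sets, and he asked about other groups.

\begin{question}
Can the same bound be achieved in every non-locally compact abelian Polish
group?
\end{question}

\end{document}
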